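\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\X{\mathcal{X}}
\def\D{\mathcal{D}}
\def\Sin{\Sigma^{\rm in}}
\def\Sout{\Sigma^{\rm out}}
\def\tin{t^{\rm in}}
\def\tout{t^{\rm out}}

\begin{document}
\title{The Enskog Process for Inelastic Hard Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Global existence and uniqueness are proved for the Enskog equation of a granular gas of viscoelastic hard spheres in $\R^3$, with constant high-density factor. No smallness or symmetry is required of the initial density. The solution is the law of a McKean--Vlasov jump process. The total number of collisions of this process is shown to have a geometric tail, so that there is no inelastic collapse and the gas is asymptotically free. Constant coefficients of restitution are covered if they are close to one, the required closeness depending on the mass alone.
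\end{abstract}

\section{Introduction}

A granular gas consists of macroscopic grains which travel on straight lines and lose kinetic energy whenever two of them touch. The size of the grains is not negligible. The kinetic theory of such a gas is therefore based on the Enskog equation, in which colliding particles are one diameter apart; see \cite{BP}, \cite{Vi}.

We take the diameter as the unit of length. Let $f(t,x,v)$ be the density of particles with position $x\in\R^3$ and velocity $v\in\R^3$ at time $t$. The total mass $m=\int f\,dx\,dv$ is finite, but may be arbitrarily large. The equation reads
\begin{equation}\label{ens}
\partial_t f+v\cdot\nabla_x f=Q(f,f),\qquad f(0)=f_0 .
\end{equation}

To describe $Q$, suppose that a particle $(x,v)$ touches a particle $(x_*,v_*)$, where $x_*=x+n$ and $n\in S^2$. Put $r=(v-v_*)\cdot n$. If $r>0$, the two collide and leave with velocities
\begin{equation}\label{rule}
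v'=v-\frac{1+e(r)}2\,r\,n,\qquad v_*'=v_*+\frac{1+e(r)}2\,r\,n .
\end{equation}
Here $e(r)\in(0,1]$ is the coefficient of restitution; the exponential function will always be written $\exp$. Momentum is conserved, while
\begin{equation}\label{loss}
|v'|^2+|v_*'|^2=|v|^2+|v_*|^2-\tfrac12\big(1-e(r)^2\big)r^2 .
\end{equation}

We equip the set of contacts $(t,x,v,v_*,n)$ with the measure $d\lambda=|r|\,dt\,dx\,dv\,dv_*\,dn$. Its parts $\{r>0\}$ and $\{r<0\}$ are denoted by $\Sin$ and $\Sout$, and a subscript $I$ restricts $t$ to an interval $I$. For a function $\psi(t,x,v)$ we write $\psi_*=\psi(t,x_*,v_*)$, $\psi'=\psi(t,x,v')$ and $\psi_*'=\psi(t,x_*,v_*')$.

\begin{Remark}\label{jac}
The map $S:(t,x,v,v_*,n)\mapsto(t,x,v',v_*',n)$ fixes $v+v_*$ and the tangential part of $v-v_*$, and sends $r$ to $-re(r)$. Suppose that $r\mapsto re(r)$ is a diffeomorphism of $(0,\infty)$. Then $S$ maps $\Sin$ onto $\Sout$, and its Jacobian with respect to $\lambda$ is
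\[
j(r)=e(r)\,\frac{d}{dr}\big(re(r)\big).
\]
The image of a measure $P\,d\lambda$ on $\Sin$ thus has density $P^S:=(P/j)\circ S^{-1}$ on $\Sout$. The exchange of particles $(x,v,v_*,n)\mapsto(x_*,v_*,v,-n)$ preserves $r$ and $\lambda$ and commutes with $S$.
\end{Remark}

The collision operator is $Q(f,g)=Q^+(f,g)-f\nu_g$, where
\begin{equation}\label{Q}
Q^+(f,g)=\int_{r<0}(fg_*)^S\,|r|\,dv_*\,dn,\qquad \nu_g=\int_{r>0}g_*\,r\,dv_*\,dn .
\end{equation}
The high-density factor of Enskog has been taken to be constant, as in \cite{Ar}, \cite{AC}.

Elastic spheres correspond to $e\equiv1$, and for constant $e$ one has $j=e^2$. For real grains $e$ depends on the impact speed and tends to $1$ as $r\to0$ \cite{BP}. A standard model of \emph{viscoelastic spheres} (see \cite{AL}) defines $e$ by
\begin{equation}\label{visco}
e+a\,r^{1/5}e^{3/5}=1,\qquad a>0 .
\end{equation}
Then $r=a^{-5}(1-e)^5e^{-3}$, and differentiation gives
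\begin{equation}\label{jvisco}
j=e^2\,\frac{2+3e}{3+2e}.
\end{equation}

\begin{Remark}\label{diff}
Inelastic collisions contract phase space, and there is no $H$-theorem. The entropy has a source proportional to $\int_{\Sin}ff_*\log(1/j)\,d\lambda$. The energy and virial identities control only $\int_{\Sin}ff_*(1-e^2)r^2\,d\lambda$ and $\int_{\Sin}ff_*\,r\,d\lambda$. They do not bound the source when $\log(1/j)$ behaves like $r^{1/5}$, or like a constant, near $r=0$. This reflects a real phenomenon: finitely many spheres with constant $e$ can collide infinitely often in finite time, which is called inelastic collapse \cite{MY}. The Cauchy problem for spatially inhomogeneous granular gases with large data is a well-known open question; see \cite{Vi}.
\end{Remark}

For elastic spheres, Cercignani \cite{Ce} solved \eqref{ens} for small data in $L^1$. Arkeryd \cite{Ar} proved global existence and uniqueness for large data having velocity moments of all orders. Solutions were obtained by compactness in \cite{AC} and, for a modified equation, in \cite{Po}. The large data results rely on the $H$-theorem.

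For inelastic spheres, Esteban and Perthame \cite{EP} constructed global solutions of a modified Enskog equation, under assumptions on a density-dependent factor in the collision kernel. Their compactness method does not give uniqueness. Benedetto and Pulvirenti \cite{BPu} treated large data for a model on the line, with a coefficient of restitution that approaches $1$ sufficiently fast as $r\to0$. In three dimensions, the inelastic Boltzmann equation has been solved in the spatially homogeneous case \cite{MMR}, \cite{AL}, near vacuum \cite{Al}, and near homogeneous states \cite{Tr}, \cite{ALT}. To our knowledge, global well-posedness of \eqref{ens} for large data has not been proved before for any $e\not\equiv1$.

\smallskip\noindent{\bf Weak formulation and the associated process}

By Remark \ref{jac},
\begin{equation}\label{weak}
\int Q(f,g)\,\psi\,dt\,dx\,dv=\int_{\Sin}fg_*\,(\psi'-\psi)\,d\lambda .
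\end{equation}
The right side describes a particle whose velocity jumps from $v$ to $v'$ at rate $r_+\,g(t,x+n,v_*)\,dv_*\,dn$. Let $\mathcal N$ be a Poisson random measure on $\R_+\times\R^3\times S^2\times\R_+$ with intensity $ds\,dv_*\,dn\,dz$. Let $(X_0,Z_0)$ be independent of $\mathcal N$, with density $f_0/m$, and put $\alpha(v,v_*,n)=v'-v$. The particle is then given by
\begin{equation}\label{sde}
\begin{split}
Z_t&=Z_0+\int_0^t\!\!\int\alpha(Z_{s-},v_*,n)\,
1_{\{z<((Z_{s-}-v_*)\cdot n)_+\,g(s,X_s+n,v_*)\}}\,d\mathcal N,\\
X_t&=X_0+\int_0^tZ_s\,ds .
\end{split}
\end{equation}
We call $(X,Z)$ an \emph{Enskog process} if $g(t)/m$ is the density of $(X_t,Z_t)$ for every $t$.

\begin{Remark}
This representation is that of Albeverio, R\"udiger and Sundar \cite{ARS}, who extended Tanaka's approach \cite{Ta} to the Enskog equation. They draw collisions from a Poisson measure, thin them by an auxiliary variable, and iterate the map which sends the law of the partners to the law of the particle. In \cite{ARS}, and in the sequel \cite{FRS}, collisions are elastic and the contact condition is replaced by a bounded function of the distance. For true contacts the thinning threshold has no a priori bound. We replace such a bound by counting: a partner can hit a straight trajectory at most once during each of its own free flights. The Cauchy problem then becomes the question whether the process explodes.
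\end{Remark}

The new estimate is Proposition \ref{count}. It bounds the number of collisions by an affine function of the entropy production, with coefficients depending only on $m$. The reason is the following. Let $F(t,x)$ be the mass within distance one of $x$. If little entropy is produced, then $f\exp F$ is almost freely transported, and free particles meet at most once. Every block of sufficiently many collisions therefore produces a fixed amount of entropy. At small impact speeds this outweighs the source in Remark \ref{diff}.

Several other ingredients are known. The norm built from suprema along straight lines, its bilinear estimate, and the use of velocity weights against fast particles go back to \cite{Ce}, \cite{Ar}. The cancellation in Proposition \ref{lin} is familiar from the homogeneous theory; see \cite{LM}. The functional $\int fF$ occurs in the $H$-theorem for elastic spheres \cite{Re}, \cite{Ce}, and the decrease of $|x-tv|^2$ in collisions was used by Illner \cite{Il}. Entropy is combined with a bilinear $L^1$ estimate, in one space dimension, in \cite{BCP}.

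The results are stated in Section 2. Equation \eqref{sde} with prescribed $g$ is solved in Section 3, and Sections 4 and 5 give a unique maximal solution of \eqref{ens}. The entropy production is estimated in Section 6 and the number of collisions in Section 7. Section 8 deals with large times.

\section{Global Existence Results}

Fix $p>2$ and put $W(v)=(1+|v|^2)^{p/2}$. We write $\|\cdot\|$ for the norm of $L^1(\R^6)$, and $\|\phi\|_p=\|W\phi\|$ for the norm of the weighted space $L^1_p$.

A \emph{line} is a point $\ell=(y,v)\in\R^6$, identified with the trajectory $\ell(t)=y+tv$. We set
\[
f^\sharp(t,\ell)=f(t,\ell(t),v),\qquad (Df)^\sharp=\partial_tf^\sharp,\qquad
\hat f_I(\ell)=\sup_{t\in I}|f^\sharp(t,\ell)| .
\]
The subscript $I$ is omitted when it is clear. For a compact interval $I$, let $\X(I)$ be the space of Borel functions $f$ such that $f^\sharp(\cdot,\ell)$ is absolutely continuous on $I$ and $\hat f_I\in L^1_p$. Null sets of lines are disregarded.

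A \emph{solution} on $I$ is a non-negative $f\in\X(I)$ with $Df=Q(f,f)$. On a non-compact interval we require this on each compact subinterval. Solutions conserve mass, by \eqref{weak} and \eqref{bil} below. We put
\[
N(I)=\int_{\Sin_I}ff_*\,d\lambda .
\]

\smallskip\noindent{\bf Hypotheses A:}
\begin{itemize}
\item[\bf A1.] The function $e:(0,\infty)\to(0,1]$ is $C^1$, and $re(r)$ has a positive derivative and tends to infinity with $r$.
\item[\bf A2.] $f_0\ge0$, $m=\|f_0\|>0$, and $\int f_0\,(W+|x|^2+|\log f_0|)\,dx\,dv<\infty$.
\item[\bf A3.] There is $\beta>0$ such that, for all $r>0$,
\[
\log\frac1{j(r)}\le\epsilon_m+\beta r,\qquad\text{where }\ \epsilon_m=\frac{\exp(-4m)}{128\,m^2}.
\]
\end{itemize}

If $j(0+)=1$ and $\log(1/j(r))=O(r)$ at infinity, then {\bf A3} holds for \emph{every} $m$. By \eqref{jvisco}, this is the case for viscoelastic spheres, for every $a>0$. A constant coefficient satisfies {\bf A3} when $2\log(1/e)\le\epsilon_m$.

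Define
\begin{equation}\label{H}
\begin{split}
M(t,x,v)&=\exp\big(-\beta|x-(1+t)v|^2-\beta|v|^2\big),\\
H(f(t))&=\int\Big(f\log\frac fM-f+M\Big)dx\,dv\ \ge0 .
\end{split}
\end{equation}
By {\bf A2}, $H_0:=H(f_0)$ is finite. Our main result is the following.

\begin{thm}\label{main}
Assume Hypotheses {\bf A}.
\begin{itemize}
\item[(i)] Equation \eqref{ens} has a unique solution $f$ on $[0,\infty)$, and
\[
N([0,\infty))\le N_*:=128\,m^2\exp(4m)\,(1+m^2+2H_0).
\]
\item[(ii)] The solution $(X,Z)$ of \eqref{sde} with $g=f$ is an Enskog process. It is the only one whose density $g$ belongs to $\X([0,T])$ for all $T$. The number $J$ of its jumps on $[0,\infty)$ satisfies
\[
\mathbb EJ\le N_*/m,\qquad \mathbb P(J\ge k)\le\big(1-\exp(-m-N_*)\big)^k .
\]
\item[(iii)] There is $f_\infty\in L^1(\R^6)$ such that $\|f^\sharp(t)-f_\infty\|\to0$ as $t\to\infty$.
\end{itemize}
\end{thm}

The local theory needs neither {\bf A3} nor finite entropy.

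\begin{thm}\label{local}
Assume {\bf A1}, and let $0\le f_0\in L^1_p$ with $m>0$. Then \eqref{ens} has a unique maximal solution, defined on an interval $[0,T^*)$ with $T^*>0$. If $T^*<\infty$, then $N([0,T^*))=\infty$.
\end{thm}

\begin{Remark}
For $e\equiv1$, Theorem \ref{main} needs one velocity moment of order $p>2$, where \cite{Ar} needs all of them, and its bound on the number of collisions is uniform in time. We do not decide whether $T^*=\infty$ for a constant $e$ which violates {\bf A3}. Bounded domains and density-dependent high-density factors are not treated.
\end{Remark}

Hypothesis {\bf A1} is in force from now on. For two lines $\ell$ and $\ell_*=(y_*,v_*)$, the function $|\ell(t)-\ell_*(t)|^2$ is a polynomial of degree at most two. It crosses the level $1$ downwards at most once, at a time $\tin$, and upwards at most once, at a time $\tout$.

\begin{lemma}\label{area}
For every line $\ell$, every interval $I$ and every Borel function $\Psi\ge0$,
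\[
\int_I\int_{r>0}\Psi(t,\ell_*)\,r\,dv_*\,dn\,dt=\int_{\{\tin\in I\}}\Psi(\tin,\ell_*)\,d\ell_* .
\]
On the left, $\ell_*$ is the line with velocity $v_*$ and $\ell_*(t)=\ell(t)+n$. The same formula holds with $\{r<0\}$, $|r|$ and $\tout$.
\end{lemma}

\begin{proof}
For fixed $v_*$, the map $(t,n)\mapsto y_*=y+n+t(v-v_*)$ has Jacobian $|r|$. At a contact, the derivative of $|\ell(t)-\ell_*(t)|^2$ equals $-2r$. Hence $t=\tin$ if $r>0$ and $t=\tout$ if $r<0$, and the map is injective on each of these two sets.
\end{proof}

By \eqref{loss}, both $W'$ and $W_*'$ are bounded by $WW_*$ and by $2^{p/2}\max(W,W_*)$. Put $\bar Q(f,g)=Q^+(f,g)+f\nu_g$. For non-negative $f,g\in\X(I)$, Lemma \ref{area} gives
\begin{gather}
\int_I\nu_g^\sharp(t,\ell)\,dt\le\|\hat g\|\quad\text{for every line }\ell,\label{freq}\\
\int_{\Sin_I}fg_*\,d\lambda\le\|\hat f\|\,\|\hat g\|,\qquad
\int_{\Sout_I}fg_*\,d\lambda\le\|\hat f\|\,\|\hat g\|,\label{pairs}\\
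\int_I\|\bar Q(f,g)\|_p\,dt\le2\|\hat f\|_p\,\|\hat g\|_p .\label{bil}
\end{gather}

Conversely, let $f\ge0$ satisfy the integrated form $f^\sharp(t)=f_0+\int_0^tQ(f,f)^\sharp ds$, with $Wf\nu_f$ integrable on $[0,T]\times\R^6$. Then $WQ^+(f,f)$ is integrable too, and
\begin{equation}\label{env}
\hat f_{[0,T]}\le f_0+\int_0^TQ^+(f,f)^\sharp\,dt,\qquad\text{so that}\quad
\|\hat f_{[0,T]}\|\le m+N([0,T]).
\end{equation}
Our solutions are thus exactly the mild solutions whose loss term is integrable with the weight $W$.

\section{A stochastic equation with prescribed partners}

In this section the density $g$ in \eqref{sde} is given.

\begin{thm}\label{frozen}
Let $0\le g\in\X([0,T])$ and $0\le f_0\in L^1_p$, with $m=\|f_0\|>0$. Then \eqref{sde} has a pathwise unique solution with finitely many jumps on $[0,T]$. The probability of at least $k$ jumps is at most $(1-\exp(-\|\hat g\|))^k$. The law of $(X_t,Z_t)$ has density $f(t)/m$, where $f$ is the only element of $\X([0,T])$ such that
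\[
Df=Q(f,g),\qquad f(0)=f_0 .
\]
\end{thm}

We need two preliminary estimates. The integral in \eqref{freq} is not uniformly small on short intervals, because a fast line sweeps a long tube. What compensates for this is that a fast particle usually shares its energy with its partner. For two lines which meet, let
\[
\kappa=(W'+W_*'+W_*)/W,
\]
evaluated at the contact at time $\tin$.

\begin{lemma}\label{share}
Let $0\le G\in L^1(\R^6)$. There are $\delta\in(0,\frac12)$ and $\tau>0$ such that, for every line $\ell=(y,v)$ and every interval $I$ of length at most $\tau$,
\[
\int_{\{\tin\in I,\ |v_*|\le|v|\}}G(\ell_*)\,(\kappa-1+\delta)_+\,d\ell_*\le\frac\delta2 .
\]
If $G\in L^1_p$, the restriction $|v_*|\le|v|$ can be omitted.
\end{lemma}

\begin{proof}
The integrand is bounded by an integrable function $G_1(\ell_*)$ which depends neither on $\ell$ nor on $\delta$. One can take $G_1=(2^{1+p/2}+1)G$ in the first case and $G_1=3WG$ in the second.

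Let $w=v-v_*$, and let $b<1$ be the minimum of $|\ell(t)-\ell_*(t)|$ over $t\in\R$. Then $r^2=(1-b^2)|w|^2$. Call $\ell_*$ degenerate if $b\notin[\eta,1-\eta]$. For fixed $v_*$, the corresponding points $y_*$ lie in a cylinder of radius $\eta$ or in a cylindrical shell of thickness $\eta$. The degenerate lines in a fixed ball of $\R^6$ therefore have measure $O(\eta)$, uniformly in $\ell$. Since $G$ is integrable, we can fix $\eta\le\frac12$ such that the degenerate lines have $G$-mass at most $\frac18$ for every $\ell$. Define $\delta$ by
\[
1-2\delta=(1-\eta^2)^{(p-2)/2}.
\]

By \eqref{rule}, the numbers $a_1=|v'-v_*|^2$ and $a_2=|v_*'-v_*|^2$ satisfy
\[
a_1+a_2\le|w|^2,\qquad a_1\le|w|^2-\tfrac34r^2,\qquad a_2\le r^2 .
\]
Hence $a_1^{p/2}+a_2^{p/2}\le|w|^p$. If $\ell_*$ is not degenerate, then $\max(a_1,a_2)\le(1-\eta^2)|w|^2$, and so $a_1^{p/2}+a_2^{p/2}\le(1-2\delta)|w|^p$.

Choose a ball $B\subset\R^6$ outside which $G_1$ has mass at most $\delta/8$. As $|v|\to\infty$, the difference $\kappa-(a_1^{p/2}+a_2^{p/2})/|w|^p$ tends to zero, uniformly for $\ell_*\in B$. So there is $R$ such that, for $|v|\ge R$ and $\ell_*\in B$, we have $\kappa\le1+\delta$ in all cases and $\kappa\le1-\delta$ in the non-degenerate case. For $|v|\ge R$ the integral is thus at most $\delta/8+2\delta/8$.

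If $|v|<R$, then by Lemma \ref{area} the lines $\ell_*\in B$ with $\tin\in I$ have measure at most $C\tau$, where $C$ depends only on $B$ and $R$. Their $G_1$-mass is at most $\delta/4$ when $\tau$ is small.
\end{proof}

\begin{proposition}\label{lin}
Let $T<\infty$ and $0\le G\in L^1(\R^6)$. There is $K=K(G,T)$ such that the following holds on every interval $I=[s,t]$ of length at most $T$.
\begin{itemize}
\item[(a)] Suppose that $G\in L^1_p$, that $g,u\in\X(I)$ are non-negative, and that $\hat g\le G$. If
\begin{equation}\label{sub}
Du+\nu_gu\le Q^+(u,g)+\bar Q(g,u)+R
\end{equation}
with $R\ge0$, then $\|\hat u\|_p\le K\big(\|u(s)\|_p+\int_I\|R\|_p\big)$.
\item[(b)] If $f$ is a solution on $I$ with $\hat f\le G$, then $\|\hat f\|_p\le K\|f(s)\|_p$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $\delta$ and $\tau$ from Lemma \ref{share}. By subdividing $I$, it is enough to prove the bounds with the constant $2/\delta$ when $|I|\le\tau$.

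(a) Put $\sigma=\|u(s)\|_p+\int_I\|R\|_p$, which we may assume finite, and
\[
L=\int_{\Sin_I}ug_*W\,d\lambda,\qquad
U=\sigma+\int_{\Sin_I}ug_*\,(W'+W_*'+W_*)\,d\lambda .
\]
These are finite by \eqref{bil}. After an exchange of particles in $\bar Q(g,u)$, we see that $U-\|u(s)\|_p$ is the integral of $W$ times the right side of \eqref{sub}. Integrating \eqref{sub} along lines therefore gives both $L\le U$ and $\|\hat u\|_p\le U$.

Now use $\kappa\le(1-\delta)+(\kappa-1+\delta)_+$, together with Lemmas \ref{area} and \ref{share}. This gives
\[
U\le\sigma+(1-\delta)L+\tfrac\delta2\|\hat u\|_p\le\sigma+(1-\tfrac\delta2)U .
\]
Hence $\|\hat u\|_p\le U\le2\sigma/\delta$.

(b) We have $Df+\nu_ff=Q^+(f,f)$. By exchange of particles,
\[
\int_I\|Q^+(f,f)\|_p=\int_{\Sin_I\cap\{|v_*|\le|v|\}}ff_*\,(W'+W_*')\,d\lambda .
\]
The argument of (a) applies with $u=g=f$ and with this integral in the definition of $U$. Only the first assertion of Lemma \ref{share} is needed.
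\end{proof}

\noindent{\bf Proof of Theorem \ref{frozen}.}
At time $0$, and after each jump, the particle starts along a line $\ell$. The later atoms of $\mathcal N$ which pass the test in \eqref{sde} for this line form a Poisson process of rate $\nu_g^\sharp(t,\ell)$, by the strong Markov property of $\mathcal N$. The next jump must occur at the first of them. By \eqref{freq}, there is no such atom with conditional probability at least $\exp(-\|\hat g\|)$. This proves existence, uniqueness and the bound on the number of jumps.

Let $\varphi_k(t)/m$ be the law of $(X_t,Z_t)$ restricted to the event of exactly $k$ jumps up to time $t$. Conditioning on the last jump shows inductively that $\varphi_k$ is a density, given by Duhamel's formula for
\[
D\varphi_k+\nu_g\varphi_k=Q^+(\varphi_{k-1},g),\qquad \varphi_k(0)=f_01_{\{k=0\}},\qquad\varphi_{-1}=0 .
\]
By \eqref{bil}, $\varphi_k\in\X([0,T])$. The partial sums of $\sum_k\varphi_k$ satisfy \eqref{sub} with $R=0$. By Proposition \ref{lin} and monotone convergence, $f=\sum_k\varphi_k$ belongs to $\X([0,T])$ and solves $Df=Q(f,g)$.

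If $h$ is the difference of two solutions, then $u=|h|$ satisfies \eqref{sub} with $R=0$ and $u(0)=0$. Hence $h=0$. \qed

\section{Summability of Successive Approximations}

Let $T\le1$, and let $f^0$ be the free flow, $(f^0)^\sharp(t)=f_0$. Given $f^k$, let $f^{k+1}/m$ be the density of the solution of \eqref{sde} with $g=f^k$. By Theorem \ref{frozen}, all the $f^k$ are non-negative elements of $\X([0,T])$. Put
\[
h^k=f^{k+1}-f^k,\qquad u_k=\sum_{i=0}^k|h^i|\qquad(k\ge0).
\]

\begin{proposition}\label{sum}
If $T$ is small enough, then $\sup_k\|\hat u_k\|_p<\infty$.
\end{proposition}

\begin{proof}
Set $h^{-1}=f^0$, $u_{-1}=0$ and $w^k=f^k-f^0$. Then $w^0=0$ and $|w^k|\le u_{k-1}$. For $k\ge0$,
\begin{align*}
Dh^k&=Q(h^k,f^k)+Q(f^k,h^{k-1})\\
&=Q(h^k,f^0)+Q(f^0,h^{k-1})+Q(h^k,w^k)+Q(w^k,h^{k-1}).
\end{align*}
Multiply by the sign of $h^k$, keep the loss term of $Q(h^k,f^0)$, bound the other terms in absolute value, and sum over the index. We find that $u_k$ satisfies \eqref{sub} with $g=f^0$ and
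\[
R=\bar Q(f^0,f^0)+\bar Q(u_k,u_{k-1})+\bar Q(u_{k-1},u_k).
\]

Let $K=K(f_0,1)$, $a_k=\|\hat u_k\|_p<\infty$ and $\sigma=\int_0^T\|\bar Q(f^0,f^0)\|_p\,dt$. Proposition \ref{lin} and \eqref{bil} give
\[
a_k\le K(\sigma+4a_{k-1}a_k).
\]
By \eqref{bil} and dominated convergence, $\sigma\to0$ as $T\to0$. Choose $T$ so that $16K^2\sigma\le1$. If $a_{k-1}\le2K\sigma$, then $4Ka_{k-1}\le\frac12$, and hence $a_k\le2K\sigma$. The claim follows by induction.
\end{proof}

\section{Passage to the Limit and Uniqueness}

In this section we prove Theorem \ref{local}.

\smallskip\noindent{\it Existence.} By Proposition \ref{sum}, $G=f_0+\sup_k\hat u_k$ belongs to $L^1_p$. Along almost every line, $f^k$ converges at all times to a limit $f\ge0$, and $(f^k)^\sharp\le G$. By Lemma \ref{area} and dominated convergence, $f^{k+1}f^k_*\to ff_*$ in $L^1(\Sin_{[0,T]},WW_*\,d\lambda)$. We may therefore pass to the limit in
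\[
(f^{k+1})^\sharp(t)=f_0+\int_0^tQ(f^{k+1},f^k)^\sharp\,ds .
\]
Thus $f$ is a solution on $[0,T]$.

\smallskip\noindent{\it Uniqueness.} Let $f$ and $\tilde f$ be solutions with the same initial value. Put $h=f-\tilde f$ and $g=(f+\tilde f)/2$. Then $Dh=Q(h,g)+Q(g,h)$, so $|h|$ satisfies \eqref{sub} with $R=0$. Proposition \ref{lin}(a) gives $h=0$. The equation is invariant under time translations, so there is a unique maximal solution.

\smallskip\noindent{\it Continuation.} Suppose that $T^*$ and $N([0,T^*))$ are both finite. By \eqref{env}, $G=\hat f_{[0,T^*)}$ is integrable. Proposition \ref{lin}(b), applied on $[0,T]$ with $T\uparrow T^*$, shows that $G\in L^1_p$. By \eqref{bil}, $W\bar Q(f,f)$ is then integrable up to time $T^*$. Hence $f$ extends to a solution on $[0,T^*]$ with $f(T^*)\in L^1_p$. The existence result prolongs it further, a contradiction. \qed

\section{Entropy Production}

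In this section and the next, $f$ is a solution on $[0,T]$. We write $P=ff_*$, both on $\Sin$ and on $\Sout$. On $\Sout$ there are then two densities. The first, $P^S$, describes the pairs which have just collided. The second, $P$, describes pairs of independent particles which are separating. We measure the entropy production by their Hellinger distance,
\[
\D(I)=\int_{\Sout_I}\big(\sqrt{P^S}-\sqrt P\,\big)^2d\lambda ,
\]
which is finite by \eqref{pairs}. We also set
\[
\nu^{\rm out}=\int_{r<0}f_*\,|r|\,dv_*\,dn,\qquad
F(t,x)=\int_{|y-x|<1}\int f(t,y,v_*)\,dv_*\,dy .
\]
In terms of the process, $F(t,x)=m\,\mathbb P(|X_t-x|<1)\in[0,m]$. Along a line, this probability changes through the entrances of $X$ into the moving unit ball and through its exits.

\begin{lemma}\label{overlap}
The function $F$ is absolutely continuous along every line, and $DF=\nu_f-\nu^{\rm out}$. Moreover,
\begin{equation}\label{inout}
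\int_{\Sout_{[0,T]}}P\,d\lambda\le N([0,T])+m^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\ell$ and $s<t$. For almost every $\ell_*$, the increment over $[s,t]$ of the function $f^\sharp(\cdot,\ell_*)1_{\{|\ell_*(\cdot)-\ell(\cdot)|<1\}}$ equals
\begin{align*}
&\int_s^tQ(f,f)^\sharp(\theta,\ell_*)\,1_{\{|\ell_*(\theta)-\ell(\theta)|<1\}}\,d\theta\\
&\qquad+f^\sharp(\tin,\ell_*)1_{\{s<\tin<t\}}-f^\sharp(\tout,\ell_*)1_{\{s<\tout<t\}} .
\end{align*}
Integrate in $\ell_*$. The first term vanishes by \eqref{weak}, since its test function does not depend on the velocity. By Lemma \ref{area}, the other two terms give $\int_s^t(\nu_f-\nu^{\rm out})^\sharp d\theta$. This proves the first assertion.

Next integrate the identity $D(fF)=F\,Q(f,f)+f(\nu_f-\nu^{\rm out})$. The term $F\,Q(f,f)$ again has integral zero. Hence
\[
\int fF\,dx\,dv\,\Big|_{t=0}^{t=T}=N([0,T])-\int_{\Sout_{[0,T]}}P\,d\lambda .
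\]
Since $0\le\int fF\,dx\,dv\le m^2$, we obtain \eqref{inout}.
\end{proof}

\begin{proposition}\label{entropy}
Under Hypotheses {\bf A},
\[
\D([0,T])\le2H_0+m^2+\epsilon_mN([0,T]).
\]
\end{proposition}

\begin{proof}
We do not know in advance that $f\nu_f\log f$ is integrable. We therefore thin the collisions once more and work with bounded minorants of $f$. All time integrals below are over $[0,T]$.

\smallskip\noindent{\it Step 1: bounded minorants.}
Let $E_k$ be the set of lines with $|y|+|v|\le k$ and $\hat f(\ell)\le k$. On $\Sin$, let $\chi_k$ be the indicator of the event that both lines belong to $E_k$ and $r\ge1/k$. It is invariant under exchange of particles, and it increases to $1$ almost everywhere. Define $Q_k^+(f,g)$ as in \eqref{Q}, with $\chi_kfg_*$ in place of $fg_*$. Let $g_k$ be the minimal non-negative solution of
\[
Dg_k+\nu_fg_k=Q_k^+(g_k,g_k),\qquad g_k(0)=f_01_{E_k},
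\]
obtained by iterating Duhamel's formula, starting from zero. The iteration is monotone, and it shows that $g_k\le g_{k+1}\le f$.

Put $\Pi_k=g_kg_{k*}$ and $P_k=\chi_k\Pi_k$. Then $P_k\le k^2$ and $P_k$ has bounded support. On that support $r\in[1/k,2k]$, so $j$ is bounded above and away from zero. Consequently $Q_k^+(g_k,g_k)$ and $g_k$ are bounded and have bounded support.

By monotone convergence, $g=\lim g_k$ solves $Dg+\nu_fg=Q^+(g,g)$ with $g(0)=f_0$. Then $u=f-g\ge0$ satisfies
\[
Du+\nu_fu\le Q^+(u,f)+Q^+(f,u),\qquad u(0)=0 .
\]
Proposition \ref{lin}(a) gives $u=0$. Thus $g_k\uparrow f$.

\smallskip\noindent{\it Step 2: the entropy of $g_k$.}
Let $\psi=\log(g_k/M)$. Since $DM=0$, the chain rule along lines gives
\begin{equation}\label{chain}
H(g_k(T))-H(g_k(0))=\int Q_k^+(g_k,g_k)\,\psi-\int\nu_fg_k\,\psi .
\end{equation}
To justify this, first use $\log((g_k+\eta)/M)$ in place of $\psi$, and then let $\eta\downarrow0$. The gain term converges monotonically. The other terms converge by bounded convergence and \eqref{freq}. In particular, both integrals in \eqref{chain} are absolutely convergent.

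By exchange of particles, the first integral equals $\frac12\int_{\Sin}P_k(\psi'+\psi_*')\,d\lambda$. The second equals
\[
\frac12\int_{\Sin}P_k(\psi+\psi_*)\,d\lambda+\int_{\Sin}g_k\psi\,(f_*-\chi_kg_{k*})\,d\lambda .
\]
Since $g_k\psi\ge-M$, the last integral is at least $-\rho_k$, where
\[
\rho_k=\int_{\Sin}M\,(f_*-\chi_kg_{k*})\,d\lambda .
\]
By Step 1, \eqref{pairs} and dominated convergence, $\rho_k\to0$. As $H(g_k(T))\ge0$, we obtain
\begin{equation}\label{Hk}
0\le2H(g_k(0))+2\rho_k+\int_{\Sin}P_k\Big(\log\frac{\Pi_k\circ S}{\Pi_k}-\log\frac{M'M_*'}{MM_*}\Big)d\lambda .
\end{equation}

\smallskip\noindent{\it Step 3: the collision terms.}
By \eqref{rule}, a collision increases $x\cdot v+x_*\cdot v_*$ by $\frac12(1+e)r$. Together with \eqref{loss}, this gives
\[
\log\frac{M'M_*'}{MM_*}=\beta(1+t)(1+e)\,r+\frac\beta2\big(1+(1+t)^2\big)(1-e^2)\,r^2\ \ge\ \beta r .
\]

Where $P_k>0$, we have $\Pi_k=P_k=j\cdot(P_k^S\circ S)$. Hence
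\[
\int_{\Sin}P_k\log\frac{\Pi_k\circ S}{\Pi_k}\,d\lambda
=\int_{\Sout}P_k^S\log\frac{\Pi_k}{P_k^S}\,d\lambda+\int_{\Sin}P_k\log\frac1j\,d\lambda .
\]
We now use the elementary inequality
\[
a\log(b/a)\le2\sqrt{ab}-2a=b-a-(\sqrt a-\sqrt b)^2,
\]
and the bound $\log(1/j)-\beta r\le\epsilon_m$ from {\bf A3}. Then \eqref{Hk} becomes
\begin{align*}
\int_{\Sout}\Big(\sqrt{P_k^S}-\sqrt{\Pi_k}\Big)^2d\lambda
&\le2H(g_k(0))+2\rho_k\\
&\quad+\int_{\Sout}\Pi_k\,d\lambda-(1-\epsilon_m)\int_{\Sin}P_k\,d\lambda .
\end{align*}

Let $k\to\infty$. We have $H(g_k(0))\to H_0$. Moreover $P_k\uparrow P$ on $\Sin$, while $P_k^S\uparrow P^S$ and $\Pi_k\uparrow P$ on $\Sout$, and all these limits are integrable. The assertion now follows from \eqref{inout}.
\end{proof}

\section{The Number of Collisions}

The next inequality goes in the direction opposite to Proposition \ref{entropy}. It holds for every coefficient of restitution satisfying {\bf A1}.

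\begin{proposition}\label{count}
Every solution of mass $m$ on $[0,T]$ satisfies
\[
N([0,T])\le4m^2\exp(2m)+64\,m^2\exp(4m)\,\D([0,T]).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{overlap}, multiplication by $\exp F$ replaces the loss term $f\nu_f$ by $f\nu^{\rm out}$:
\begin{equation}\label{key}
\begin{split}
D(f\exp F)&=\exp F\,\big(Q^+(f,f)-f\nu^{\rm out}\big)\\
&=\exp F\int_{r<0}(P^S-P)\,|r|\,dv_*\,dn .
\end{split}
\end{equation}
Let $I=[s,t]\subset[0,T]$. Integrate \eqref{key} along lines and use $1\le\exp F\le\exp m$. This gives
\[
\|\hat f_I\|\le\exp(m)\Big(m+\int_{\Sout_I}|P^S-P|\,d\lambda\Big).
\]

By \eqref{pairs}, each of $P^S$ and $P$ has integral at most $\|\hat f_I\|^2$ over $\Sout_I$. The Cauchy--Schwarz inequality therefore yields
\[
\int_{\Sout_I}|P^S-P|\,d\lambda
\le\D(I)^{1/2}\Big(\int_{\Sout_I}\big(\sqrt{P^S}+\sqrt P\,\big)^2d\lambda\Big)^{1/2}
\le2\,\D(I)^{1/2}\,\|\hat f_I\| .
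\]
Suppose that $\D(I)\le\exp(-2m)/16$. Since $\|\hat f_I\|$ is finite, the last two displays give $\|\hat f_I\|\le2m\exp m$. By \eqref{pairs},
\[
N(I)\le4m^2\exp(2m).
\]

Finally, $t\mapsto\D([0,t])$ is continuous. Hence $[0,T]$ is the union of at most $1+16\exp(2m)\,\D([0,T])$ such intervals.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(i).}
Let $f$ be the maximal solution given by Theorem \ref{local}, and let $T<T^*$. Insert Proposition \ref{entropy} into Proposition \ref{count}. Since $64m^2\exp(4m)\,\epsilon_m=\frac12$, we get
\[
N([0,T])\le4m^2\exp(2m)+64\,m^2\exp(4m)\,(2H_0+m^2)+\tfrac12N([0,T]).
\]
As $N([0,T])$ is finite, it follows that $N([0,T])\le N_*$. This bound does not depend on $T$. By Theorem \ref{local}, $T^*=\infty$. \qed

\section{Free motion at large times}

\noindent{\bf Proof of Theorem \ref{main}(ii) and (iii).}
Let $(X,Z)$ solve \eqref{sde} with $g=f$. The function $f$ itself solves the linear equation of Theorem \ref{frozen}. By the uniqueness statement there, $f(t)/m$ is the density of $(X_t,Z_t)$, so $(X,Z)$ is an Enskog process.

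Conversely, consider an Enskog process whose density $g$ lies in $\X([0,T])$ for all $T$. Then $Dg=Q(g,g)$ by Theorem \ref{frozen}. Hence $g=f$, and the process coincides with $(X,Z)$ by pathwise uniqueness.

The compensation formula for $\mathcal N$ gives
\[
m\,\mathbb EJ=\int_0^\infty\!\!\int f\nu_f\,dx\,dv\,dt=N([0,\infty))\le N_* .
\]
By \eqref{env}, $\|\hat f_{[0,T]}\|\le m+N_*$ for every $T$. The bound on $\mathbb P(J\ge k)$ follows from Theorem \ref{frozen} on letting $T\to\infty$.

In particular $J<\infty$ almost surely. The line $(X_t-tZ_t,Z_t)$ on which the particle travels has density $f^\sharp(t)/m$, and it changes only at jumps. Therefore, for $t'>t$,
\[
\|f^\sharp(t')-f^\sharp(t)\|\le2m\,\mathbb P(Z\text{ jumps after time }t).
\]
The right side tends to zero as $t\to\infty$. Thus $f^\sharp(t)$ converges in $L^1(\R^6)$, and its limit $f_\infty$ is $m$ times the density of the last free flight. \qed

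\begin{Remark}
Let $\bar v$ be the conserved mean velocity. By Fatou's lemma,
\[
\liminf_{t\to\infty}\int|v-\bar v|^2f(t,x,v)\,dx\,dv\ \ge\ \int|v-\bar v|^2f_\infty\,dy\,dv\ >0 .
\]
A finite cloud of viscoelastic spheres in vacuum thus never loses all of its kinetic energy relative to its centre of mass, however dense it is initially.
\end{Remark}

\end{document}
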